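\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\title{Shadows of Teichm\"uller discs by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\sys}{\mathsf{sys}}
\newcommand{\cyl}{\mathsf{cyl}}
\newcommand{\hcyl}{\widehat{\mathsf{cyl}}}
\newcommand{\short}{\mathsf{short}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\disc}{\Delta}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sh}{\mathsf{h}}

\begin{document}

\begin{abstract}
Tang and Webb showed that six sets of curves attached to a Teichm\"uller disc, among them its systoles, straight vertex cycles and cylinder curves, lie at bounded Hausdorff distance from one another in the curve graph. We give a short, self-contained proof with smaller constants. It rests on one estimate, obtained by averaging over the horizontal arcs which leave a vertical segment and return to it.
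\end{abstract}

\maketitle

\section{Overview}

Masur and Minsky's proof that the curve graph is hyperbolic \cite{MM1} follows the shortest curves along a Teichm\"uller geodesic. Tang and Webb \cite{TW} replaced the geodesic by a Teichm\"uller disc. A disc singles out curves in several ways, and their main theorem says that all of these cast the same ``shadow'' in the curve graph. The purpose of this note is to give an elementary proof of that theorem.

Fix a closed, connected, orientable surface $S$ of genus $g\geq 2$, with curve graph $\C(S)$. Following \cite{TW}, a constant is \emph{uniform} if it depends on $g$ alone, and \emph{universal} if it does not even depend on $g$.

\begin{Thm}[{\cite[Theorem 1.1]{TW}, with new constants}]\label{main}
Let $\disc$ be a Teichm\"uller disc for $S$. Any two of the following sets are within the universal Hausdorff distance $24$ in $\C(S)$.
\begin{itemize}
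\item $V(\disc)$ -- the straight vertex cycles of $\disc$,
\item $\sys(\disc)$, $\sys^\Ext(\disc)$, $\sys^\Hyp(\disc)$ -- the curves which are shortest at some point of $\disc$ for flat, extremal and hyperbolic length respectively.
\end{itemize}
Among the three systole sets, $24$ may be replaced by $10$. If we add to the list
\begin{itemize}
\item $\cyl(\disc)$ -- the cylinder curves of $\disc$,
\item $\hcyl(\disc)$ -- the curves of constant direction on $\disc$,
\end{itemize}
then any two of the six sets are within the uniform Hausdorff distance $2^{6g-3}\log_2(30g)+26$.
\end{Thm}

The only earlier proof we know is the original one. In its arXiv version, to which our references point, the bounds are $37$ among the systole sets, $54$ between $V(\disc)$ and $\sys(\disc)$, and $O(2^{32g})$ for cylinders. That proof draws on Bowditch's wide annulus theorem and his genus-sensitive distance bound \cite{Bow}, Maskit's comparison of lengths \cite{Maskit}, a decomposition into vertex cycles adapted from \cite{MMS}, Aougab's bound on the diameter of the set of vertex cycles \cite{Aou}, and Vorobets' wide cylinder theorem \cite{Vor}. We use none of these, and take only definitions from \cite{TW}. Our prerequisites are the Gauss--Bonnet theorem, the bigon criterion, the length--area inequality, and the basic properties of flat and hyperbolic geodesics.

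The saving comes from exchanging two quantifiers. A wide annulus provides one curve which meets \emph{every} short curve only a few times. To bound a diameter, it is enough to find such a curve for each \emph{pair} of short curves, and then a random choice works. Take a random vertical segment of length one on a unit-area flat surface $q$, and close up part of it with a random horizontal return arc. For any curves $\alpha$ and $\beta$, some outcome $\delta$ satisfies
\[ i(\delta,\alpha)+i(\delta,\beta)\leq \sqrt2\,\bigl(l_q(\alpha)+l_q(\beta)\bigr). \]
The genus does not enter. The same average over return arcs, started from the tallest saddle connection of a straight vertex cycle, gives a short curve near that cycle. It also shows that saddle connections spanning relative homology cannot all be very short, and this produces cylinders.

Several ideas are borrowed. Tang and Webb already close up horizontal return arcs into \emph{bicorns}, and use area to find a short one \cite[Section 5.2]{TW}; what we add is the average of the crossing numbers. The two averages are forms of Kac's lemma \cite{Kac} and Crofton's formula. Lemma \ref{dist} is the surgery of Hempel \cite{Hem}, stopped once the curves no longer fill. The collar in Lemma \ref{hyp} is classical; see \cite{BS} and \cite[Section 2]{GHKL}. Cylinders of uniformly bounded length were first found by Masur \cite{Mas}, and the scheme of contracting saddle connections one at a time is due to Smillie \cite{Smi} and Vorobets \cite[Section 3]{Vor}. In our version the saddle connections are homologically independent rather than disjoint, so no complementary regions have to be analysed.

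\subsection*{Organisation}

Section \ref{secback} collects definitions, and Section \ref{secbicorn} contains the averaging argument. We then compare each of the six sets with the set $\short(\disc)$ of curves having flat length at most $2\sqrt2\,(g-1)$ somewhere on $\disc$. Writing $A\xrightarrow{r}B$ when each element of $A$ is within distance $r$ of $B$, the proof consists of the following cycles, where $\sh=2^{6g-3}\log_2(30g)+12$.
\begin{gather*}
\short(\disc)\xrightarrow{\ 10\ }\sys^{*}(\disc)\xrightarrow{\ 0\ }\short(\disc)
\qquad\text{for }\sys^*=\sys,\ \sys^\Ext,\ \sys^\Hyp,\\
\short(\disc)\xrightarrow{\ 10\ }\sys(\disc)\xrightarrow{\ 0\ }V(\disc)\xrightarrow{\ 14\ }\short(\disc),\\
\short(\disc)\xrightarrow{\ \sh\ }\cyl(\disc)\xrightarrow{\ 0\ }\hcyl(\disc)\xrightarrow{\ 0\ }\short(\disc).
\end{gather*}
The first line is proved in Section \ref{secsys}, and the other two in Section \ref{sechaus}.

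\section{Background}\label{secback}

\subsection{Curve graphs}

A \emph{curve} is the free homotopy class of an essential embedded loop on $S$. Curves are the vertices of $\C(S)$, and distinct curves are adjacent when their geometric intersection number $i(\cdot,\cdot)$ vanishes. Recall that $i(\alpha,\beta)$ is a lower bound for the number of intersections, counted with multiplicity, of any two loops representing $\alpha$ and $\beta$, embedded or not. We write $d_S$ for distance in $\C(S)$, and $A\subseteq_r B$ if $A$ lies in the closed $r$--neighbourhood of $B$.

\begin{Lem}\label{dist}
If $i(\alpha,\beta)\leq 2^k(2g-2)$ for an integer $k\geq0$, then $d_S(\alpha,\beta)\leq 2k+2$.
\end{Lem}

\begin{proof}
Put $\alpha$ and $\beta$ in minimal position, with $n$ crossings. If they cut $S$ into $f$ discs then $n-2n+f=2-2g$, so $n>2g-2$. Thus when $n\leq 2g-2$ some curve misses both, and $d_S(\alpha,\beta)\leq2$.

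If $n>2g-2$, take an arc $b$ of $\beta$ between consecutive crossings. One of the two arcs of $\alpha$ with the same endpoints, say $a$, has at most $(n-2)/2$ crossings in its interior. The loop $\gamma=a\cup b$ is embedded, and is essential by the bigon criterion. Pushing $a$ off $\alpha$ gives $i(\gamma,\alpha)\leq1$, so $d_S(\alpha,\gamma)\leq 2$. Pushing $b$ off $\beta$ gives $i(\gamma,\beta)\leq (n-2)/2+1=n/2$. Now induct on $k$.
\end{proof}

\subsection{Half-translation surfaces and Teichm\"uller discs}

The facts recalled here are standard; see \cite{Str,MT,DLR}. A \emph{half-translation structure} $q$ on $S$ is a Euclidean structure with transition maps $z\mapsto\pm z+c$ on the complement of a finite set $\Sigma$ of \emph{singularities}, whose cone angles lie in $\{3\pi,4\pi,\ldots\}$. By Gauss--Bonnet, $1\leq|\Sigma|\leq 4g-4$. All our structures have \emph{unit area}. The group $SL(2,\R)$ acts on them by postcomposing charts, and a \emph{Teichm\"uller disc} $\disc$ is the image of an orbit in Teichm\"uller space. We write $q\in\disc$ for any member of the orbit. All members have the same singularities and the same straight lines.

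A \emph{segment} is a straight path whose interior avoids $\Sigma$; it is a \emph{saddle connection} if both endpoints lie in $\Sigma$. The straight lines in a given direction foliate $S-\Sigma$. Hence a segment which avoids $\Sigma$ is either embedded or runs all the way around a closed leaf. Saddle connections with disjoint interiors extend to a triangulation with vertex set $\Sigma$, so they number at most $3(2g-2+|\Sigma|)\leq18(g-1)$.

Each curve $\alpha$ has a geodesic representative $\alpha^q$, whose length $l_q(\alpha)$ is least in the homotopy class. If $\alpha$ is represented by a closed leaf then it is a \emph{cylinder curve}, and we take $\alpha^q$ to be such a leaf. Otherwise $\alpha^q$ is unique, and is a concatenation of saddle connections. We say $\alpha$ has \emph{constant direction} if all segments of $\alpha^q$ are parallel. Neither property depends on the choice of $q\in\disc$.

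A \emph{chain} $C$ is a finite list of segments, which may cross or repeat. Its total length is $l(C)$, and the integrals of $|dx|$ and $|dy|$ over it are $l^H(C)$ and $l^V(C)$. For $A\subseteq S$, we count intersections with multiplicity by setting $|A\cap C|=\sum_{c\in C}\#c^{-1}(A)$.

\subsection{Straight vertex cycles}

A \emph{transverse measure} on a train track is a system of non-negative branch weights for which the incoming and outgoing totals agree at each switch. Every \emph{train-loop}, that is, smoothly immersed loop in the track, defines an integral measure by counting its passages over each branch. The measures form a convex cone. A \emph{vertex cycle} is a curve represented by a train-loop whose measure is the smallest non-zero integral point on an extreme ray of this cone.

Let $\beta$ be a curve or multicurve, and let $q\in\disc$. The saddle connections used by $\beta^q$ form an embedded graph $\Gamma$. The track $\tau_\disc(\beta)$ of \cite{TW} is obtained by removing from $\Gamma$ a small disc about each singularity, and then joining two loose ends by one smooth arc in that disc whenever $\beta^q$ passes from the one to the other. Each cylinder component of $\beta$ contributes its closed leaf as a separate component of the track. The set $V(\disc)$ of \emph{straight vertex cycles} consists of the vertex cycles of all these tracks. Our proof applies whether $\beta$ ranges over curves or over multicurves.

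\section{Bicorns on flat surfaces}\label{secbicorn}

Fix a half-translation structure $q$. A \emph{bicorn} is an embedded loop in $S-\Sigma$ made of one horizontal and one vertical segment. We allow one of the two to be a point, in which case the bicorn is a closed leaf.

\begin{Lem}\label{essential}
Every bicorn $\delta$ is essential, and is crossed exactly once by some path with endpoints in $\Sigma$.
\end{Lem}

\begin{proof}
Both claims are clear if $\delta$ is non-separating. Otherwise let $Y$ be either of the subsurfaces it bounds. Then $\chi(Y)$ is odd, and Gauss--Bonnet gives
\[ 2\pi\chi(Y)=\Theta-\sum_{p\in Y\cap\Sigma}(\theta_p-2\pi), \]
where $\theta_p>2\pi$ is the cone angle at $p$, and $\Theta\in[-\pi,\pi]$ is the total turning at the corners of $\delta$. The right side is at most $\pi$, so $\chi(Y)\leq-1$, and then the sum cannot be empty. So neither side of $\delta$ is a disc, and each contains a singularity.
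\end{proof}

Let $I$ be the interior of an embedded vertical segment or of a vertical saddle connection, and let $h$ be its length. The set $X$ of horizontal unit vectors based on $I$ consists of two copies of $I$, and so has measure $2h$. For $x\in X$, follow the horizontal leaf from $x$ until it first meets $\overline I\cup\Sigma$, and call the resulting open arc $a_x$. A priori it may be infinite.

\begin{Lem}\label{return}
For any chain $C$,
\[ \frac1{2h}\int_X l(a_x)\,dx\leq\frac1h
\qquad\text{and}\qquad
\frac1{2h}\int_X|a_x\cap C|\,dx\leq\frac{l^V(C)}h. \]
For almost every $x$, the arc $a_x$ and a subsegment of $I$ form a bicorn $\delta_x$.
\end{Lem}

\begin{proof}
The map $(x,t)\mapsto a_x(t)$, defined for $0<t<l(a_x)$, is a local isometry under which $x$ becomes the vertical co-ordinate. It is at most two-to-one: we recover $(x,t)$ from its image by following the horizontal leaf, in one of its two directions, until it first meets $I$. So its domain has area at most $2$, which is the first inequality. Likewise the preimage of a segment $c$ has vertical length at most $2\,l^V(c)$. This vertical length equals $\int_X\#c^{-1}(a_x)\,dx$, and summing over $c\in C$ gives the second inequality.

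By the first inequality, almost every $a_x$ is finite. Only finitely many of them end at a singularity or at an endpoint of $I$. Every other finite $a_x$ is embedded, is disjoint from $I$, and has both endpoints on $I$.
\end{proof}

Next we choose $I$ at random too.

\begin{Prop}\label{crofton}
For any chain $C$ there is a bicorn $\delta$ with
\[ |\delta\cap C|\leq l^H(C)+l^V(C)\leq\sqrt2\,l(C). \]
\end{Prop}

\begin{proof}
Choose a point uniformly with respect to area, choose either vertical direction there with equal probability, and let $J$ be the segment of length $1$ which starts in this way. Almost surely $J$ is defined and avoids $\Sigma$. In order for $J$ to cross a given segment $c$, its initial vector must lie in one of the two parallelograms swept out by moving $c$ vertically for unit time. Counted with multiplicity, each has area $l^H(c)$. Thus the expectation of $|J\cap C|$ is at most $l^H(C)$, and we may fix $J$ with $|J\cap C|\leq l^H(C)$.

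If $J$ is not embedded then its image is a closed leaf, which we take as $\delta$. Otherwise apply Lemma \ref{return} to the interior of $J$, with $h=1$. This gives a bicorn $\delta_x\subseteq J\cup a_x$ with $|a_x\cap C|\leq l^V(C)$.
\end{proof}

\begin{Cor}\label{pair}
For any curves $\alpha$ and $\beta$ there is a curve $\delta$ with
\[ i(\delta,\alpha)+i(\delta,\beta)\leq\sqrt2\,\bigl(l_q(\alpha)+l_q(\beta)\bigr). \]
\end{Cor}

\begin{proof}
Apply Proposition \ref{crofton} to the segments of $\alpha^q$ and $\beta^q$. The bicorn is essential by Lemma \ref{essential}.
\end{proof}

\begin{Cor}\label{span}
If a chain $C$ of saddle connections spans $H_1(S,\Sigma;\Z/2)$, then $l(C)\geq1/\sqrt2$.
\end{Cor}

\begin{proof}
Let $\delta$ be given by Proposition \ref{crofton}. Counting crossings with $\delta$ modulo $2$ is a linear functional on $H_1(S,\Sigma;\Z/2)$, and it is non-zero by Lemma \ref{essential}. So $\delta$ meets $C$, and $1\leq\sqrt2\,l(C)$.
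\end{proof}

\section{Systole sets}\label{secsys}

The \emph{extremal length} $\Ext_q(\alpha)$ is the supremum of $l_\rho(\alpha)^2/\area(\rho)$ over the metrics $\rho$ conformal to $q$. Let $\sys(q)$, $\sys^\Ext(q)$ and $\sys^\Hyp(q)$ be the non-empty sets of curves minimising flat length, extremal length, and length in the hyperbolic metric conformal to $q$. Put
\[ \short(q)=\{\alpha\in\C(S) ~|~ l_q(\alpha)\leq2\sqrt2\,(g-1)\}. \]
In each case, writing $\disc$ in place of $q$ denotes the union over $q\in\disc$.

\begin{Prop}\label{systoles}
The set $\short(q)$ has diameter at most $10$, and contains $\sys(q)$, $\sys^\Ext(q)$ and $\sys^\Hyp(q)$. Hence, if $\sys^*$ is any of the three,
\[ \sys^*(\disc)\subseteq\short(\disc)\subseteq_{10}\sys^*(\disc). \]
\end{Prop}

We first recall two well-known facts, with their proofs.

\begin{Lem}\label{embedded}
In a flat or hyperbolic metric, a geodesic representing a systole is embedded, and is shortest among all essential loops.
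\end{Lem}

\begin{proof}
An essential loop which visits a point twice splits into two shorter loops, at least one of them essential. So every shortest essential loop is embedded. These loops are therefore exactly the geodesic representatives of systoles.
\end{proof}

\begin{Lem}\label{hyp}
If $\alpha\in\sys^\Hyp(q)$ then $\Ext_q(\alpha)\leq2\sqrt g$.
\end{Lem}

\begin{proof}
Work in the hyperbolic metric, and realise $\alpha$ as a geodesic of length $4r$. An open disc of radius $2r$ embeds, so $4\pi\sinh^2r\leq4\pi(g-1)$. That is, $\cosh r\leq\sqrt g$.

Distinct lifts of $\alpha$ to $\mathbb H^2$ are at distance at least $2r$. Indeed, a shorter path between them, projected to $S$ and closed up along at most half of $\alpha$, would be an essential loop of length less than $4r$. So the open $r$--neighbourhood of $\alpha$ is an embedded annulus, of width $2r$ and area $8r\sinh r$. By the length--area inequality \cite[Chapter 4]{Ahl}, the extremal length of the core of an annulus is at most its area divided by the square of its width. Therefore
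\[ \Ext_q(\alpha)\leq\frac{2\sinh r}{r}\leq2\cosh r\leq2\sqrt g. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{systoles}]
By Lemma \ref{hyp}, hyperbolic systoles have extremal length at most $2\sqrt g$, and hence so do extremal length systoles. Since $l_q^2\leq\Ext_q$ and $2\sqrt g\leq8(g-1)^2$, both kinds lie in $\short(q)$. Flat systoles are no longer on $q$, so they lie there too.

Given $\alpha,\beta\in\short(q)$, Corollary \ref{pair} provides $\delta$ with $i(\delta,\alpha)+i(\delta,\beta)\leq4(2g-2)$. One of the two terms is at most $2(2g-2)$, so Lemma \ref{dist} gives $d_S(\alpha,\beta)\leq4+6$.
\end{proof}

\section{Bounding Hausdorff distance}\label{sechaus}

It remains to compare $V(\disc)$, $\cyl(\disc)$ and $\hcyl(\disc)$ with $\short(\disc)$. A curve of constant direction becomes as short as we please when that direction is contracted, so
\begin{equation}\label{cylshort}
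\cyl(\disc)\subseteq\hcyl(\disc)\subseteq\short(\disc).
\end{equation}

\subsection{Systoles are straight vertex cycles}

If $\alpha\in\sys(q)$ then $\alpha^q$ is embedded, by Lemma \ref{embedded}. So the track $\tau_\disc(\alpha)$ is a single loop, and $\alpha$ is its vertex cycle. This shows
\begin{equation}\label{sysV}
\sys(\disc)\subseteq V(\disc).
\end{equation}

\subsection{Straight vertex cycles are near short curves}

\begin{Prop}\label{vertex}
We have $V(\disc)\subseteq_{14}\short(\disc)$.
\end{Prop}

\begin{proof}
Let $\alpha$ be a vertex cycle of $\tau_\disc(\beta)$. By \eqref{cylshort} we may assume that $\alpha$ is not a cylinder curve. If its train-loop passed over a branch twice in the same direction, it would split there into two train-loops. Their measures would lie on the extreme ray of $\alpha$, contradicting minimality. So $\alpha$ passes over each branch at most twice. Collapsing the discs about the singularities, we represent $\alpha$ by a closed edge path $C$ in the graph $\Gamma$ of $\beta$ which uses each edge at most twice. We view $C$ as a chain of $n\leq36(g-1)$ saddle connections.

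Choose $q\in\disc$ with $l^V(C)>0$, and let $e$ be an edge of $C$ of greatest vertical length. Horizontal shears and diagonal matrices preserve ratios of vertical lengths, so we may arrange that $e$ is vertical and has length $h=\sqrt2$. Then $l^V(C)\leq nh$. By Lemma \ref{return}, applied to the interior of $e$, the function
\[ x\longmapsto\sqrt2\,l(a_x)+\tfrac1n|a_x\cap C| \]
has mean at most $2$. So there is a bicorn $\delta_x$ with $l(a_x)\leq\sqrt2$ and $|a_x\cap C|\leq2n$. Its length is at most $2\sqrt2$, and it is essential by Lemma \ref{essential}, so it lies in $\short(q)$.

The vertical side of $\delta_x$ lies in the interior of $e$, which meets no other edge of $\Gamma$. Pushing this side off $e$ leaves at most one crossing with $e$, and hence at most two further crossings with $C$. Thus
\[ i(\alpha,\delta_x)\leq2n+2\leq74(g-1)\leq2^6(2g-2), \]
and $d_S(\alpha,\delta_x)\leq14$ by Lemma \ref{dist}.
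\end{proof}

\subsection{Cylinder curves}

Thanks to Corollary \ref{pair}, we need only a cylinder of bounded circumference; its width plays no role. Write $H=H_1(S,\Sigma;\Z/2)$.

\begin{Lem}\label{alternative}
Either $q$ has a cylinder curve of length at most $2$, or the saddle connections of length at most $3$ on $q$ span $H$.
\end{Lem}

\begin{proof}
Suppose some point is at distance at least $1$ from $\Sigma$. Its exponential map is a local isometry from the open unit disc to $S-\Sigma$, and is not injective because $\pi>\area(q)$. Join two points with the same image by a straight line. This maps to a non-embedded segment of length less than $2$ avoiding $\Sigma$, which must run around a closed leaf.

Suppose instead that every point is within distance $1$ of $\Sigma$. The space $H$ is spanned by polygonal paths with endpoints in $\Sigma$. Cut such a path into pieces of length at most $1$, and at each cut insert a shortest path to $\Sigma$ followed by its reverse. This writes its class as a sum of paths of length at most $3$ with endpoints in $\Sigma$. Each of these tightens, relative to its endpoints, to a constant path or to a concatenation of saddle connections of length at most $3$.
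\end{proof}

\begin{Prop}\label{cylinder}
Every $q$ has a cylinder curve of length at most $\sL=(30g)^{2^{6g-5}}$.
\end{Prop}

\begin{proof}
Let $N=\dim H=2g+|\Sigma|-1\leq6g-5$, and put $\lambda_k=(5N)^{2^{N-k}}$ for $0\leq k\leq N$. Note that $\lambda_k=\lambda_{k+1}^2$ and $\lambda_0\leq\sL$. Suppose the claim fails. For $0\leq k\leq N$ we construct a structure $q_k$ in the orbit of $q$, and saddle connections $e_1,\ldots,e_k$, such that
\begin{itemize}
\item $e_1,\ldots,e_k$ are linearly independent in $H$, and each has length at most $3/\lambda_k$ on $q_k$;
\item lengths on $q$ are at most $\lambda_0/\lambda_k$ times the corresponding lengths on $q_k$.
\end{itemize}
Start with $q_0=q$, and let $k<N$. A cylinder curve of length at most $2$ on $q_k$ would have length at most $2\lambda_0/\lambda_k\leq\sL$ on $q$, so there is none. By Lemma \ref{alternative}, some saddle connection $e_{k+1}$ of length at most $3$ on $q_k$ lies outside the span of $e_1,\ldots,e_k$. Obtain $q_{k+1}$ by contracting the direction of $e_{k+1}$, and expanding the perpendicular direction, by the factor $\lambda_{k+1}$. No length changes by more than this factor, so both conditions persist because $\lambda_{k+1}/\lambda_k=1/\lambda_{k+1}$.

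On $q_N$, the saddle connections $e_1,\ldots,e_N$ span $H$ and have total length at most $3N/\lambda_N=3/5<1/\sqrt2$. This contradicts Corollary \ref{span}.
\end{proof}

\begin{Cor}\label{nearcyl}
We have $\short(\disc)\subseteq_\sh\cyl(\disc)$, where $\sh=4\log_2\sL+12=2^{6g-3}\log_2(30g)+12$.
\end{Cor}

\begin{proof}
Let $\alpha\in\short(q)$, and let $\beta$ be the cylinder curve given by Proposition \ref{cylinder}. Both have length at most $\sL$ on $q$. By Corollary \ref{pair}, some curve meets each of them at most $2\sqrt2\,\sL\leq2\sL(2g-2)$ times. Applying Lemma \ref{dist} twice, with $k=\lceil\log_2(2\sL)\rceil\leq\log_2\sL+2$, gives $d_S(\alpha,\beta)\leq4k+4\leq\sh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{systoles} gives the bound $10$ among the systole sets. By Propositions \ref{systoles} and \ref{vertex} and by \eqref{cylshort}, all six sets lie in the $14$--neighbourhood of $\short(\disc)$. Conversely, $\short(\disc)$ lies in the $10$--neighbourhood of each of the first four sets, by Proposition \ref{systoles} and \eqref{sysV}. It lies in the $\sh$--neighbourhood of each of the last two, by Corollary \ref{nearcyl} and \eqref{cylshort}. This gives the bounds $14+10$ and $14+\sh$.
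\end{proof}

Tang and Webb ask whether the bound for cylinders can be made universal \cite[Question 1]{TW}. The argument above does not decide this.

\begin{thebibliography}{GHKL13}

\bibitem[Ahl73]{Ahl}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, New York, 1973.

\bibitem[Aou13]{Aou}
T.~Aougab, \emph{Uniform hyperbolicity of the graphs of curves}, Geom. Topol. \textbf{17} (2013), 2855--2875.

\bibitem[Bow14]{Bow}
B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem[BS94]{BS}
P.~Buser and P.~Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem[DLR10]{DLR}
M.~Duchin, C.~J. Leininger, and K.~Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. \textbf{182} (2010), 231--277.

\bibitem[GHKL13]{GHKL}
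V.~Gadre, E.~Hironaka, R.~P. Kent IV, and C.~J. Leininger, \emph{Lipschitz constants to curve complexes}, Math. Res. Lett. \textbf{20} (2013), 647--656.

\bibitem[Hem01]{Hem}
J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem[Kac47]{Kac}
M.~Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. \textbf{53} (1947), 1002--1010.

\bibitem[Mas85]{Maskit}
B.~Maskit, \emph{Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 381--386.

\bibitem[Mas86]{Mas}
H.~Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), 307--314.

\bibitem[MM99]{MM1}
H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

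\bibitem[MMS12]{MMS}
H.~Masur, L.~Mosher, and S.~Schleimer, \emph{On train-track splitting sequences}, Duke Math. J. \textbf{161} (2012), 1613--1656.

\bibitem[MT02]{MT}
H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems, Vol.~1A, North-Holland, Amsterdam, 2002, pp.~1015--1089.

\bibitem[Smi00]{Smi}
J.~Smillie, \emph{The dynamics of billiard flows in rational polygons}, Dynamical systems, ergodic theory and applications, Encyclopaedia Math. Sci., vol.~100, Springer, Berlin, 2000.

\bibitem[Str84]{Str}
K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin, 1984.

\bibitem[TW18]{TW}
R.~Tang and R.~C.~H. Webb, \emph{Shadows of Teichm\"uller discs in the curve graph}, Int. Math. Res. Not. IMRN (2018), no.~11, 3301--3341; arXiv:1510.04259.

\bibitem[Vor03]{Vor}
Ya.~Vorobets, \emph{Periodic geodesics on translation surfaces}, preprint (2003), arXiv:math/0307249.

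\end{thebibliography}

\end{document}
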